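\documentclass[a4paper,english,fontsize=10pt,parskip=half,abstracton]{scrartcl}
\usepackage{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,left=20mm,right=20mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\Br}{\operatorname{Br}}

\title{Loewy lengths of centers of blocks\\ and abelian subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\frenchspacing
\maketitle
\begin{abstract}\noindent
Külshammer, Otokita and Sambale proved that the center $ZB$ of a $p$-block with non-abelian defect group $D$ of order $p^d$ has Loewy length $LL(ZB)<\min\{p^{d-1},4p^{d-2}\}$. We give a short proof of the sharper bound $LL(ZB)\le p^{d-2}+p-1$. It treats all primes at once and uses no classification of $p$-groups or of blocks. The key step holds for every defect group $D$: there is an abelian subgroup $A\le D$ with $LL(ZB)\le LL(FA)$. In particular, $LL(ZB)\le LL(FD)$ for all blocks.
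\end{abstract}

\section{Introduction}

The purpose of this note is to simplify the proof of the main theorem of Külshammer, Otokita and Sambale~\cite{KOS}. Throughout, $G$ is a finite group, $F$ is an algebraically closed field of characteristic $p>0$, and $B$ is a block of $FG$ with defect group $D$ of order $p^d$. Improving on Passman~\cite{Passman}, Okuyama~\cite{Okuyama} showed that the Loewy length of the center of $B$ satisfies $LL(ZB)\le p^d$. This was refined by Otokita~\cite{Otokita}, and Külshammer and Sambale~\cite[Theorem~1]{KS} obtained $LL(ZB)\le LL(FD)$ for abelian $D$. For non-abelian $D$, \cite[Theorem~3]{KOS} states that $LL(ZB)<3p^{d-2}$, except possibly when $p\ge5$ and $D$ is isomorphic to
\[W_{p^d}:=\langle x,y,z\mid x^{p^{d-2}}=y^p=z^p=[x,y]=[x,z]=1,\ [y,z]=x^{p^{d-3}}\rangle,\]
and that in all cases
\[LL(ZB)<\min\{p^{d-1},4p^{d-2}\}.\]
The proof filters $ZFG$ by the defect groups of conjugacy classes. The prime $2$ and several families of defect groups are referred to \cite{KS}, where they are settled with fusion systems, perfect isometries and computer calculations. Building on that theorem, Otokita~\cite[Theorem~8]{Otokita2} later removed the exception for $d\ge4$.

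We prove directly that
\[LL(ZB)\le p^{d-2}+p-1<2p^{d-2}\]
whenever $D$ is non-abelian (Theorem~\ref{main}). This contains both assertions above, with no exceptional case. The idea is to take a non-zero product of elements of the radical of $ZB$ and to exchange its factors, one at a time, for elements $u-1$ where the $u$ are commuting $p$-elements. A single exchange rests on the description of the Reynolds ideal by $p'$-sections. Testing for this ideal in centralizers of $p$-elements is the method of \cite{Okuyama,Otokita}; see also \cite[Proposition~2]{KS} and \cite[Lemma~6]{Otokita2}. Those papers go on to pass to a quotient such as $\C_G(u)/\langle u\rangle$. The new point here is to keep the factor $u-1$ and to repeat the step in $\C_G(u)$.

The same argument gives $LL(ZB)\le LL(FD)$ for arbitrary $D$, as was expected in \cite[Introduction]{KS}. At the end we give an example showing that the new bound is nearly optimal, and we deduce bounds in terms of the exponent of $D$.

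We write $JR$ for the Jacobson radical of an algebra $R$, and $LL(R)$ for the least $l$ with $(JR)^l=0$. The identity of $B$ is $1_B$, and $S^+:=\sum_{s\in S}s$ for $S\subseteq G$. Two elements $g,h\in G$ lie in the same \emph{$p'$-section} if their $p'$-factors $g_{p'}$ and $h_{p'}$ are conjugate. For a $p$-subgroup $P\le G$, the Brauer homomorphism $\Br_P\colon ZFG\to ZF\C_G(P)$ is the algebra homomorphism which deletes all terms outside $\C_G(P)$. We use three standard facts on blocks. The last two are needed only in Lemma~\ref{cyclic}.
\begin{enumerate}[(B1)]
\item If $\Br_P(1_B)\ne0$, then $P$ lies in a defect group of $B$ (see \cite[Chapter~4]{Navarro}).
\item If $b$ is a block of $F\C_G(P)$ with $\Br_P(1_B)1_b\ne0$, then $B$ has a defect group $D\ge P$ such that $\N_D(P)$ fixes $1_b$ and $\C_D(P)$ is a defect group of $b$. (Take a maximal $B$-Brauer pair containing $(P,b)$ in which $P$ is fully centralized; see \cite{AB} and \cite[Section~IV.3]{AKO}.)
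\item If a block $b$ of a finite group has a central defect group $A$, then $b$ is a full matrix algebra over $FA$. In particular, $FA\to Zb$, $f\mapsto f1_b$ is an isomorphism (see \cite{BP,K}).
\end{enumerate}
Finally, an abelian group $A$ of type $(p^{a_1},\ldots,p^{a_r})$ has $FA\cong F[X_1,\ldots,X_r]/(X_1^{p^{a_1}},\ldots,X_r^{p^{a_r}})$, whence
\begin{equation}\label{abel}
LL(FA)=1+\sum_{j=1}^r(p^{a_j}-1)\le|A|.
\end{equation}
If $A$ is not cyclic, then $A=U\times V$ with $|U|,|V|\ge p$, and therefore
\begin{equation}\label{noncyc}
LL(FA)\le|U|+|V|-1\le\frac{|A|}{p}+p-1.
\end{equation}

\section{Results}

Our first lemma is a reformulation of a classical result of Brauer~\cite{Brauer} and Reynolds~\cite{Reynolds}. We include the proof.

\begin{Lemma}\label{step}
Let $w\in ZFG$ and $z\in JZFG$ with $wz\ne0$. Then $(u-1)\Br_{\langle u\rangle}(w)\ne0$ for some $p$-element $u\in G$.
\end{Lemma}
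\begin{proof}
Write $w=\sum_{g\in G}w_gg$ and suppose that $u\Br_{\langle u\rangle}(w)=\Br_{\langle u\rangle}(w)$ for every $p$-element $u$. Taking for $u$ the $p$-factor of $g\in G$ and comparing the coefficients of $g$, we get $w_{g_{p'}}=w_g$. Thus $w$ is a linear combination of sums $S^+$ of $p'$-sections $S$. We reach a contradiction by showing that $S^+z=0$.

For $a=\sum_g a_gg\in FG$, let $\lambda(a)$ be the coefficient of $1$ in $S^+a$. Then $\lambda$ vanishes on $[FG,FG]$, and $\lambda(g)=\lambda(g_{p'})\in\{0,1\}$ for $g\in G$. If $a$ is nilpotent, choose a power $q$ of $p$ such that $a^q=0$ and $g^q=g_{p'}$ for all $g\in G$. Since the $q$-th power map is additive modulo $[FG,FG]$,
\[0=\lambda(a^q)=\sum_{g\in G}a_g^q\lambda(g^q)=\lambda(a)^q.\]
For every $h\in G$ the element $zh^{-1}$ is nilpotent. So the coefficient of $h$ in $S^+z$ is $\lambda(zh^{-1})=0$.
\end{proof}

Now we iterate.

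\begin{Lemma}\label{exchange}
Let $n\ge0$ and $z_1,\ldots,z_n\in JZB$ with $z_1\cdots z_n1_B\ne0$. Then there are pairwise commuting $p$-elements $u_1,\ldots,u_n\in G$ such that, with $A_i:=\langle u_1,\ldots,u_i\rangle$,
\begin{equation}\label{key}
(u_1-1)\cdots(u_i-1)\Br_{A_i}(z_{i+1}\cdots z_n1_B)\ne0\qquad(i=0,\ldots,n).
\end{equation}
\end{Lemma}
\begin{proof}
For $i=0$ this is the hypothesis. Suppose that $u_1,\ldots,u_i$ have been found for some $i<n$. They are central in $H:=\C_G(A_i)$, so
\[w:=(u_1-1)\cdots(u_i-1)\Br_{A_i}(z_{i+2}\cdots z_n1_B)\in ZFH.\]
The element $z:=\Br_{A_i}(z_{i+1})\in ZFH$ is nilpotent, and $wz\ne0$ by \eqref{key}. Lemma~\ref{step}, applied to $H$, yields a $p$-element $u_{i+1}\in H$ such that $(u_{i+1}-1)\Br_{\langle u_{i+1}\rangle}(w)\ne0$. Since $\C_H(u_{i+1})=\C_G(A_{i+1})$ contains $u_1,\ldots,u_i$, we have
\[\Br_{\langle u_{i+1}\rangle}(w)=(u_1-1)\cdots(u_i-1)\Br_{A_{i+1}}(z_{i+2}\cdots z_n1_B).\]
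This gives \eqref{key} for $i+1$.
\end{proof}

\begin{Theorem}\label{general}
Let $B$ be a block of $FG$ with defect group $D$. Then $D$ has an abelian subgroup $A$ such that
\[LL(ZB)\le LL(FA)\le LL(FD).\]
\end{Theorem}
\begin{proof}
Apply Lemma~\ref{exchange} with $n:=LL(ZB)-1$ and put $A:=A_n$. For $i=n$, \eqref{key} shows that $(JFA)^n\ne0$ and $\Br_A(1_B)\ne0$. Hence $LL(ZB)\le LL(FA)$, and by (B1) we may assume that $A\le D$. Then $JFA\subseteq JFD$ gives the second inequality.
\end{proof}

For non-abelian $D$, this already gives the desired bound unless $A$ is cyclic of index $p$ in $D$. In that situation we use the action of $D$ on $A$. The orbit count below resembles the one in \cite[Proposition~8]{KS}.

\begin{Lemma}\label{cyclic}
Suppose that $B$ has non-abelian defect groups of order $p^d$, and let $A=\langle x\rangle\le G$ have order $p^{d-1}$. Then $\Br_A(JZB)\subseteq(x^p-1)F\C_G(A)$.
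\end{Lemma}
\begin{proof}
Let $z\in JZB$. It suffices to show that $\Br_A(z)1_b\in(x^p-1)b$ for each block $b$ of $F\C_G(A)$, and we may assume that $\Br_A(1_B)1_b\ne0$. Choose $D\ge A$ as in (B2). Since $D$ is non-abelian and $|D:A|=p$, we have $A\unlhd D$ and $\C_D(A)=A$. Thus $D$ fixes $1_b$, and $b$ has the central defect group $A$. By (B3), $\Br_A(z)1_b=f1_b$ for a unique $f\in FA$. This $f$ is nilpotent and $D$-invariant, because $\Br_A(z)1_b$ is.

The group $D$ acts trivially on $\overline A:=A/\langle x^p\rangle$, which has order $p$, but it centralizes no generator of $A$. Hence every $D$-orbit on $A\setminus\langle x^p\rangle$ lies in one coset of $\langle x^p\rangle$ and has length divisible by $p$. It follows that the image of $f$ in $F\overline A$ is a scalar. Being nilpotent, this scalar is $0$. So $f\in(x^p-1)FA$.
\end{proof}

We can now prove \cite[Theorem~3]{KOS} in a stronger form.

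\begin{Theorem}\label{main}
Let $B$ be a block of $FG$ whose defect groups are non-abelian of order $p^d$. Then
\[LL(ZB)\le p^{d-2}+p-1.\]
In particular, $LL(ZB)<3p^{d-2}$ and $LL(ZB)<\min\{p^{d-1},4p^{d-2}\}$.
\end{Theorem}
\begin{proof}
Apply Lemma~\ref{exchange} with $n:=LL(ZB)-1$. As in the proof of Theorem~\ref{general}, the abelian group $A:=A_n$ lies in a defect group and $LL(ZB)\le LL(FA)$. In particular, $|A|\le p^{d-1}$. If $|A|\le p^{d-2}$ or $A$ is not cyclic, the bound follows from \eqref{abel} or \eqref{noncyc}.

So let $A=\langle x\rangle$ have order $p^{d-1}$, and let $i$ be minimal with $A_i=A$. Then $u_1,\ldots,u_{i-1}\in\langle x^p\rangle$. Together with Lemma~\ref{cyclic}, this shows that each of the $n-1$ elements
\[u_1-1,\ \ldots,\ u_{i-1}-1,\ \Br_A(z_{i+1}),\ \ldots,\ \Br_A(z_n)\]
is a multiple of the central element $x^p-1$ of $F\C_G(A)$. Their product is non-zero by \eqref{key}, whereas $(x^p-1)^{p^{d-2}}=0$. Hence $n-1<p^{d-2}$, that is, $LL(ZB)\le p^{d-2}+1\le p^{d-2}+p-1$.

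The last assertion holds because $d\ge3$ implies $p^{d-2}+p-1<2p^{d-2}\le p^{d-1}$.
\end{proof}

For $p=2$, the bound of Theorem~\ref{main} is attained for every $d\ge3$ by \cite[Proposition~7]{KOS}. For odd $p$, the remark after \cite[Theorem~3]{KOS} asks whether $LL(ZB)>p^{d-2}$ can occur with non-abelian defect groups. It can, so our bound exceeds the optimal one by at most $p-2$.

\begin{Proposition}
For $p>2$ and $d\ge3$ there is a block $B$ with defect group $W_{p^d}$ and $LL(ZB)\ge p^{d-2}+1$.
\end{Proposition}
\begin{proof}
Let $D:=W_{p^d}$ and $G:=D\rtimes\langle t\rangle$, where the involution $t$ fixes $x$ and inverts $y$ and $z$. Since $\C_G(D)\le D\unlhd G$, the algebra $B:=FG$ is a block with defect group $D$. The conjugacy class $K$ of $t$ has length divisible by $p$. Thus $K^+$ and $x-1$ are central elements of augmentation $0$, and so they lie in $JZB$. The sets $x^jK$ with $0\le j<p^{d-2}$ are pairwise disjoint, as the elements of $x^jK$ have $p$-factor $x^j$. Therefore
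\[0\ne\langle x\rangle^+K^+=(x-1)^{p^{d-2}-1}K^+\in(JZB)^{p^{d-2}}.\qedhere\]
\end{proof}

We close with three further consequences. Part (i) is \cite[Corollary~4]{KOS}, part (ii) improves \cite[Theorem~6]{KOS}, and part (iii) implies the inequality $LL(ZB)<\frac12(d-e)(d-e+1)p^e$ conjectured at the end of \cite{Otokita2}.

\begin{Corollary}
Suppose that a defect group $D$ of $B$ has order $p^d>1$ and exponent $p^e$.
\begin{enumerate}[(i)]
\item If $D$ is not cyclic, then $LL(ZB)\le p^{d-1}+p-1$.
\item In every case, $LL(ZB)\le\frac de(p^e-1)+1$.
\item If $D$ is not abelian, then $LL(ZB)<(d-e)p^e$.
\end{enumerate}
\end{Corollary}
\begin{proof}
Take $A$ as in Theorem~\ref{general} and write $|A|=p^m$. In (i), either $m\le d-1$ or $A$ is not cyclic, so \eqref{abel} or \eqref{noncyc} applies. Since $p^a-1\le\frac ae(p^e-1)$ for $1\le a\le e$, \eqref{abel} also gives $LL(FA)\le\frac me(p^e-1)+1$. This proves (ii). In (iii), the case $d-e=1$ is covered by Theorem~\ref{main}. If $d-e\ge2$, then $m\le d-1\le e(d-e)$ and $LL(ZB)\le(d-e)(p^e-1)+1<(d-e)p^e$.
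\end{proof}

\end{document}
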